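\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the quantitative Mean Ergodic Theorem for uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the bound of Kohlenbach and Leu\c stean on the metastability of ergodic averages in uniformly convex Banach spaces. The proof is a single induction, in which a vector is repeatedly replaced by the midpoint of two of its own ergodic averages. It gives the general and the refined form of the bound at once, with the original constants.
\end{abstract}

\section{Introduction}

Throughout, $\N$ is the set of positive integers. For a linear operator $T$ on a Banach space $X$ and $x\in X$ we write
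\[
A_n:=\frac1n\sum_{l=0}^{n-1}T^l,\qquad x_n:=A_nx\qquad(n\in\N).
\]
We call $T$ {\em nonexpansive} if $\|T\|\le1$. The following extension of von Neumann's Mean Ergodic Theorem is due to Garrett Birkhoff.

\begin{theorem}[\cite{Bir39}]
The averages $(x_n)$ converge whenever $X$ is uniformly convex and $T$ is nonexpansive.
\end{theorem}

There is no uniform rate for this convergence, and in general no computable one \cite{AGT10}. One asks instead for a bound on $P$ in the statement
\begin{equation}\label{meta}
\forall\eps>0\ \forall g:\N\to\N\ \exists P\in\N\ \forall i,j\in[P,P+g(P)]\ \big(\|x_i-x_j\|<\eps\big),
\end{equation}
which is equivalent to the Cauchy property and is known as {\em metastability} (see \cite{Tao08}). Avigad, Gerhardy and Towsner \cite{AGT10} found such a bound for Hilbert spaces, and Kohlenbach and Leu\c stean \cite{KL09} for all uniformly convex spaces. The proof in \cite{KL09} follows Birkhoff's. A finitary greatest lower bound principle selects an average $x_N$ of almost minimal norm. Block identities for $x_{2kN}$ and $x_{kN}$ then control first the displacements $T^{kN}x_N-x_N$ and next the averages $x_{kN}$, and a further estimate reaches the indices not divisible by $N$. The fluctuation bound of Avigad and Rute \cite{AR15} for nonexpansive operators takes this computation as a lemma.

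The work closest to ours is that of Sipo\c s \cite{Sip21}, who analyses Riesz's proof \cite{Rie41} of Birkhoff's theorem and also treats several commuting operators. He extends the greatest lower bound principle to double sequences by a pairing function and uses it to almost minimize $\|\frac12(x_p+x_q)\|$. The resulting rate is not that of \cite{KL09}: each iteration involves a squaring, and the constant $M$ below is replaced by one that depends on the modulus of convexity.

In this note we obtain the bound of \cite{KL09} without a greatest lower bound principle, block identities or a separate treatment of intermediate indices. We keep track of one vector $z$, initially $x$, whose long averages are close to those of $x$. If $x_i$ and $x_j$ are far apart for large $i,j$, then so are $A_iz$ and $A_jz$, and the substitution
\[
z\ \longmapsto\ \tfrac12(A_iz+A_jz)
\]
lowers $\|z\|$ by a fixed amount while hardly changing the still longer averages. This can happen only a bounded number of times.

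That long averages are insensitive to a preliminary averaging is Riesz's idea; it is also used in \cite{Sip21} and by Warren \cite{War21}. Midpoints of two averages appear in \cite{Sip21}, and the counting is the familiar energy increment argument (cf.\ \cite{AGT10,Tao08}). What we change is that uniform convexity is applied to $A_iz,A_jz$ rather than to $x_i,x_j$. The former have norm at most $\|z\|$ with no error term. So the approximation error only has to be small compared with $\eps$, and is never compared with the gain from convexity.

\section{Main results}

A Banach space $X$ is {\em uniformly convex} \cite{Cla36} if it has a {\em modulus of uniform convexity}, that is, a function $\eta:(0,2]\to(0,1]$ such that for all $t\in(0,2]$ and $u,v\in X$,
\begin{equation}\label{uc}
\|u\|,\|v\|\le1\ \text{ and }\ \|u-v\|\ge t\quad\text{imply}\quad\left\|\frac{u+v}2\right\|\le1-\eta(t).
\end{equation}
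We put $\eta(t):=\eta(2)$ for $t>2$. Neither $\eta$ nor the function $g$ below is assumed to be monotone. For $f:\N\to\N$, the $k$-th iterate of $f$ is denoted by $f^k$.

\begin{theorem}\label{main}
Let $X$ be a Banach space with modulus of uniform convexity $\eta$, let $T:X\to X$ be linear and nonexpansive, and let $b>0$ and $\|x\|\le b$. Given $\eps>0$ and $g:\N\to\N$, let $\gamma$ be either of the numbers
\[
\text{\rm(a)}\quad\frac{\eps}{16}\,\eta\left(\frac{\eps}{8b}\right),\qquad\qquad
\text{\rm(b)}\quad b\,\eta\left(\frac{\eps}{8b}\right),
\]
and put
\[
M:=\left\lceil\frac{16b}{\eps}\right\rceil,\quad
K:=\left\lceil\frac b\gamma\right\rceil,\quad
h(n):=2\big(Mn+g(Mn)\big),\quad
\tilde h(n):=\max_{i\le n}h(i).
\]
Then there is $P\in\N$ with $P\le\Phi:=M\cdot\tilde h^K(1)$ such that
\[
\|x_i-x_j\|<\eps\quad\text{for all }i,j\in[P,P+g(P)].
\]
\end{theorem}

\begin{remark}
This contains both assertions of \cite[Theorem 2.1]{KL09}. The first is case {\rm(a)}. The second assumes $\eta(t)=t\,\tilde\eta(t)$ with $\tilde\eta$ nondecreasing and takes $\gamma=\frac\eps8\tilde\eta(\frac\eps{8b})$, which is the number {\rm(b)}. We do not need that assumption. For $\eps>2b$ the choice $P=1$ always works, so the convention for large arguments of $\eta$ plays no role.
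\end{remark}

We also recover the bound of \cite{KL09} for Hilbert spaces.

\begin{corollary}
If $X$ is a Hilbert space, the conclusion of Theorem \ref{main} holds with $K:=\lceil512\,b^2/\eps^2\rceil$.
\end{corollary}
\begin{proof}
We may assume $\eps\le2b$. By the parallelogram law, $\eta(t)=t^2/8$ satisfies (\ref{uc}). Apply case (b).
\end{proof}

\section{Technical lemmas}

The first lemma says that the gain from convexity in a ball of radius $b$ persists in every smaller ball. It is a form of the classical fact that, for the largest modulus $\delta_X$, the quotient $\delta_X(t)/t$ is nondecreasing (see \cite{Fig76}). We prove it directly.

\begin{lemma}\label{midpoint}
Let $\eta$ be a modulus of uniform convexity for $X$, $b>0$ and $t\in(0,2]$. If $\|u\|,\|v\|\le r\le b$ and $\|u-v\|\ge tb$, then
\[
\left\|\frac{u+v}2\right\|\le r-b\,\eta(t).
\]
\end{lemma}
\begin{proof}
Write $\frac12(u+v)=se$ with $s\ge0$ and $\|e\|=1$. The vectors $u+(b-r)e$ and $v+(b-r)e$ have norm at most $b$, are at distance at least $tb$, and have midpoint $(s+b-r)e$. Dividing them by $b$ and applying (\ref{uc}) gives $s+b-r\le b-b\,\eta(t)$.
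\end{proof}

The second lemma is the standard telescoping estimate.

\begin{lemma}\label{absorb}
If $T$ is linear and nonexpansive, then for all $m,n\in\N$,
\[
\|A_n\|\le1\qquad\text{and}\qquad\|A_nA_m-A_n\|\le\frac mn.
\]
\end{lemma}
\begin{proof}
The first inequality is the triangle inequality. For $l\ge0$, the operator $A_nT^{l+1}-A_nT^l=\frac1n(T^{n+l}-T^l)$ has norm at most $2/n$. Hence $\|A_nT^l-A_n\|\le2l/n$, and averaging over $l=0,\dots,m-1$ gives $\|A_nA_m-A_n\|\le(m-1)/n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $\eps>2b$, then $P=1$ works, as $\|x_n\|\le b$ for all $n$. So let $\eps\le2b$. Then $\gamma\le b\,\eta(\frac\eps{8b})$ in both cases (a) and (b).

Put $N_k:=h^k(1)$ and $P_k:=MN_k$ for $k\ge0$. Since $\tilde h$ is nondecreasing and $\tilde h(n)\ge h(n)\ge n$, we have $P_k\le M\tilde h^k(1)\le\Phi$ for $k\le K$. Suppose that none of $P_0,\dots,P_K$ has the property required of $P$.

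\medskip
\noindent{\bf Claim:} {\em For each $k=0,\dots,K+1$ there is $z_k\in X$ such that}
\begin{align}
\|z_k\|&\le b-k\gamma,\label{short}\\
\|A_nz_k-x_n\|&\le\frac{bN_k}n\quad\text{for all }n\in\N.\label{close}
\end{align}

\noindent{\bf Proof of claim:} Take $z_0:=x$. Given $z_k$ with $k\le K$, choose $i,j\in[P_k,P_k+g(P_k)]$ with $\|x_i-x_j\|\ge\eps$, and put
\[
z_{k+1}:=\tfrac12(A_iz_k+A_jz_k).
\]
As $i,j\ge MN_k$, inequality (\ref{close}) gives
\[
\|A_iz_k-A_jz_k\|\ge\eps-\frac{2b}M\ge\frac{7\eps}8\ge\frac\eps8.
\]
Both vectors have norm at most $\|z_k\|\le b-k\gamma$. Lemma \ref{midpoint}, with $r=b-k\gamma$ and $t=\frac\eps{8b}$, therefore yields (\ref{short}) for $k+1$. By Lemma \ref{absorb} and $\|z_k\|\le b$,
\[
\|A_nz_{k+1}-x_n\|\le\|A_nz_{k+1}-A_nz_k\|+\|A_nz_k-x_n\|\le\frac bn\left(\frac{i+j}2+N_k\right).
\]
Each of $\frac{i+j}2$ and $N_k$ is at most $P_k+g(P_k)=\frac12N_{k+1}$. This gives (\ref{close}) for $k+1$ and proves the claim.

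\medskip
Now $K\gamma\ge b$, so (\ref{short}) gives $\|z_{K+1}\|<0$, a contradiction.\qed

\bigskip
\noindent{\bf Final remark on the scope of the argument:} The constants were chosen to match \cite{KL09} and leave room. For $\eps\le2b$ the same proof works with $M=\lceil4b/\eps\rceil$ and $\gamma=b\,\eta(\frac\eps{2b})$, since then $\|A_iz_k-A_jz_k\|\ge\eps/2$.

Moreover, $T$ enters only through Lemma \ref{absorb}. Let $d\ge1$ and let $(A_n)$ be any sequence of nonexpansive linear operators with $\|A_nA_m-A_n\|\le dm/n$ for all $m,n$. Multiplying the right side of (\ref{close}) by $d$, we obtain Theorem \ref{main} for $x_n:=A_nx$, with $M:=\lceil16db/\eps\rceil$ and the same $K$. This covers the multiparameter averages of \cite{Sip21}, where $A_n$ is the product of the $n$-th averages of $d$ commuting nonexpansive linear operators. Indeed, $A_nA_m$ and $A_n$ are then products of $d$ nonexpansive factors, and by Lemma \ref{absorb} corresponding factors differ in norm by at most $m/n$.

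\begin{thebibliography}{99}

\bibitem{AGT10} J. Avigad, P. Gerhardy, H. Towsner, Local stability of ergodic averages, {\em Trans. Amer. Math. Soc.} 362 (2010), 261--288.

\bibitem{AR15} J. Avigad, J. Rute, Oscillation and the mean ergodic theorem for uniformly convex Banach spaces, {\em Ergodic Theory Dynam. Systems} 35 (2015), 1009--1027.

\bibitem{Bir39} G. Birkhoff, The mean ergodic theorem, {\em Duke Math. J.} 5 (1939), 19--20.

\bibitem{Cla36} J. A. Clarkson, Uniformly convex spaces, {\em Trans. Amer. Math. Soc.} 40 (1936), 396--414.

\bibitem{Fig76} T. Figiel, On the moduli of convexity and smoothness, {\em Studia Math.} 56 (1976), 121--155.

\bibitem{KL09} U. Kohlenbach, L. Leu\c stean, A quantitative Mean Ergodic Theorem for uniformly convex Banach spaces, {\em Ergodic Theory Dynam. Systems} 29 (2009), 1907--1915; arXiv:0804.3844.

\bibitem{Rie41} F. Riesz, Another proof of the mean ergodic theorem, {\em Acta Sci. Math. (Szeged)} 10 (1941), 75--76.

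\bibitem{Sip21} A. Sipo\c s, A quantitative multiparameter mean ergodic theorem, {\em Pacific J. Math.} 314 (2021), 209--218.

\bibitem{Tao08} T. Tao, Norm convergence of multiple ergodic averages for commuting transformations, {\em Ergodic Theory Dynam. Systems} 28 (2008), 657--688.

\bibitem{War21} A. Warren, Fluctuation bounds for ergodic averages of amenable groups, arXiv:2107.02403 (2021).

\end{thebibliography}

\end{document}
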